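# First integrals and invariant tori of the rubber Chaplygin sphere with an arbitrary mass tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduced $n$-dimensional rubber Chaplygin sphere, equivalently the Veselova top, was known to be integrable for inertia operators $x\wedge y\mapsto Ax\wedge Ay$ and for mass tensors with at most two distinct eigenvalues. We construct $n-1$ independent first integrals, and a foliation by invariant $(n-1)$-tori, for every Manakov inertia operator. This class contains the known cases and every physical body. We also determine all inertia operators that admit a Chaplygin multiplier. For almost every physical body with $n\ge4$, a set of tori of positive measure carries quasi-periodic motion, but no time change makes the system Hamiltonian for an analytic symplectic form.

## 1. Setting and results

Let $n\ge3$ and $d=n-1$. Write $x\wedge y=xy^T-yx^T$ and $x\odot y=xy^T+yx^T$. On $so(n)$ we use $\langle\xi,\eta\rangle=-\frac12\operatorname{tr}\xi\eta$, so that $\langle\xi,x\wedge y\rangle=(x,\xi y)$.

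A balanced ball of mass $m$, radius $\rho$ and inertia operator $I$ rolls on a hyperplane of $\mathbb R^n$ without slipping or twisting. Put $\mathcal I=I+m\rho^2\,\mathrm{Id}$, which is positive definite. Let $\gamma\in S^d$ be the vertical vector in the body frame and $v=\dot\gamma$. By [1, Section 6], the angular velocity is $\omega=\gamma\wedge v$, and
$$\mathcal I\dot\omega=[\mathcal I\omega,\omega]+\lambda_0,\qquad \lambda_0\gamma=0 .$$
These are also the equations of the Veselova top of Fedorov and Kozlov [2].

For a symmetric operator $\mathcal S$ on $so(n)$, define
$$K_{\mathcal S}\,x=-\mathcal S(\gamma\wedge x)\,\gamma,\qquad\text{so that}\qquad (K_{\mathcal S}x,y)=\langle\mathcal S(\gamma\wedge x),\gamma\wedge y\rangle .$$
This symmetric matrix annihilates $\gamma$, and we also regard it as an operator on $\gamma^\perp=T_\gamma S^d$. Put $K=K_{\mathcal I}$ and $p=Kv$. Differentiating $p=-(\mathcal I\omega)\gamma$ gives the reduced system
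$$\dot\gamma=v,\qquad \dot p=-h\gamma,\qquad h=(p,v). \tag{1}$$
Equivalently, $\nabla_vp=0$, where $\nabla$ is the connection of the round sphere. Let $X$ be the vector field (1) on $M=TS^d\setminus\{v=0\}$.

We consider three classes of operators.

* **Special:** $\mathcal I=A\wedge A$, meaning $\mathcal I(x\wedge y)=Ax\wedge Ay$, with $A$ symmetric positive definite.
* **Physical:** $\mathcal I\omega=J\omega+\omega J$, with $J=\operatorname{diag}(J_1,\dots,J_n)>0$. Every actual mass distribution gives such an operator, with $J$ equal to the mass tensor plus $\frac12m\rho^2\,\mathrm{Id}$.
* **Manakov:** $\mathcal I(e_i\wedge e_j)=I_{ij}\,e_i\wedge e_j$, where $(a_i-a_j)I_{ij}=b_i-b_j$ for some diagonal matrices $a,b$. The $a_i$ may repeat. We then require $I_{ij}$ to be constant on each *block*, that is, on each maximal set of indices with equal $a_i$.

Physical operators are Manakov, with $a=J$ and $b=J^2$. Special operators are Manakov in an eigenbasis of $A$, with $a=-A^{-1}$ and $b=A$.

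A *Chaplygin multiplier* is a smooth function $N(\gamma)>0$ such that, in the time $d\tau=N\,dt$, the solutions of (1) are the geodesics of the metric $N^2K$ (see [6, Section 4.1]).

### Previously known results

Jovanović [1, Theorem 6.3], building on Fedorov and Jovanović [3], treats special operators. He shows that $(A\gamma,\gamma)^{-1/2}$ is a Chaplygin multiplier. If $A$ has simple spectrum, the resulting geodesic flow is completely integrable, with $(n-1)$-dimensional invariant tori.

Fassò, García-Naranjo and Montaldi [4] observed that for $n\ge4$ a special operator is physical only if the body is axisymmetric. They proved quasi-periodicity when $J$ has two distinct eigenvalues. They also remarked that there seems to be no Chaplygin multiplier when both eigenvalues are multiple. For general $J$ they give an invariant measure and the two integrals $h$ and $|p|^2$.

The related results in [5, 6, 7, 8] retain the special operator or axial symmetry. To my knowledge, no third integral was known for a general physical body with $n\ge4$.

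### New results

**Theorem 1.** Let $\mathcal I$ be any positive definite Manakov operator, in any dimension $n\ge3$.

(a) System (1) has $n-1$ functionally independent first integrals, polynomial in $\gamma$ and quadratic in $v$. If the $a_i$ are distinct, one can take the coefficients of the polynomial
$$P(\lambda)=\chi(\lambda)\sum_{i<j}\frac{(\gamma_iv_j-\gamma_jv_i)(\gamma_ip_j-\gamma_jp_i)}{(\lambda-a_i)(\lambda-a_j)},\qquad \chi(\lambda)=\prod_i(\lambda-a_i). \tag{2}$$

(b) The regular common level sets fill an open subset of $M$ of full measure. Their components are invariant analytic tori of dimension $n-1$.

(c) If $\mathcal I$ is physical and $J$ has three distinct eigenvalues, of any multiplicities, then almost every solution is obtained by quadratures.

**Theorem 2.** Let $\mathcal I$ be any symmetric positive definite operator on $so(n)$. A Chaplygin multiplier exists on some nonempty open subset of $S^d$ if and only if $K_{\mathcal I}\equiv K_{A\wedge A}$ for some $A>0$. For a physical operator with $n\ge4$, this holds if and only if at least $n-1$ of the $J_i$ coincide.

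**Theorem 3.** Let $n\ge4$. For Lebesgue almost every $(J_1,\dots,J_n)$, the physical system has the following properties.

(a) A subset of $M$ of positive measure is filled by invariant $(n-1)$-tori on which the flow, in the original time, is analytically conjugate to a Diophantine linear flow. Consequently, every analytic first integral on $M$ is functionally dependent on those of Theorem 1.

(b) There is an invariant 3-torus on which the flow is not topologically orbit equivalent to a linear flow. For $n=4$ it is one of the tori on which the three integrals are independent.

(c) There are no real-analytic symplectic form $\Omega$ on $M$ and smooth functions $f>0$ and $H$ such that $\iota_{fX}\Omega=dH$.

Thus the integrals and invariant tori of [1, Theorem 6.3] extend to all Manakov operators, and in particular to all physical bodies. Its Hamiltonization, and the linearization on all tori, do not extend. All our statements concern the reduced system (1); we do not treat the reconstruction of the attitude matrix.

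The simplest new integral can be checked directly. For a physical operator, with $z=(J\gamma,\gamma)$,
$$p=(J+z)v-(J\gamma,v)\gamma. \tag{3}$$
Hence $(J\gamma,p)=(J^2\gamma,v)$. Since the energy $h/2$ is constant, (1) shows that $(Jp,p)+h|J\gamma|^2$ is conserved.

## 2. Proof of Theorem 1

### 2.1. A commuting family

Let $\mathcal A$ be the space of operators $\mathcal S(e_i\wedge e_j)=s_{ij}\,e_i\wedge e_j$ with
$$s_{ij}=\frac{\beta_i-\beta_j}{a_i-a_j}\quad(a_i\ne a_j),\qquad s_{ij}=\frac{\delta_i-\delta_j}{i-j}\quad(a_i=a_j).$$
Here $\beta\in\mathbb R^n$ is constant on blocks and $\delta\in\mathbb R^n$ is arbitrary. If there are $r$ blocks, then $\dim\mathcal A=(r-1)+(n-r)=d$. Both $\mathrm{Id}$ and $\mathcal I$ belong to $\mathcal A$.

The following facts are known from the Manakov top [9] and from Stäckel systems on spheres [10]. We include the proof.

**Lemma 1.** For $\mathcal S,\mathcal S'\in\mathcal A$ and $\xi\in so(n)$,
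$$\langle\xi,[\mathcal S\xi,\mathcal S'\xi]\rangle=0,\qquad [K_{\mathcal S},K_{\mathcal S'}]=0.$$

*Proof.* For distinct $i,j,k$, put
$$D_{ijk}=\det\begin{pmatrix}1&1&1\\ s_{ij}&s_{jk}&s_{ki}\\ s'_{ij}&s'_{jk}&s'_{ki}\end{pmatrix}.$$
The matrix annihilates $(a_i-a_j,\,a_j-a_k,\,a_k-a_i)^T$. If this vector is zero, it annihilates $(i-j,\,j-k,\,k-i)^T$. So $D_{ijk}=0$. Cyclic symmetrization gives
$$\operatorname{tr}\big(\xi[\mathcal S\xi,\mathcal S'\xi]\big)=\tfrac13\sum_{i,j,k\text{ distinct}}\xi_{ij}\xi_{jk}\xi_{ki}D_{ijk}=0 .$$
Next, $(K_{\mathcal S})_{ij}=-s_{ij}\gamma_i\gamma_j$ for $i\ne j$, and $(K_{\mathcal S})_{ii}=\sum_{k\ne i}s_{ik}\gamma_k^2$. Multiplying out, for $i\ne j$,
$$[K_{\mathcal S'},K_{\mathcal S}]_{ij}=\gamma_i\gamma_j\sum_{k\ne i,j}\gamma_k^2D_{ijk}=0 .$$
The diagonal entries vanish because the commutator is skew-symmetric. ∎

### 2.2. The integrals

**Lemma 2.** For each $\mathcal S\in\mathcal A$, the function $F_{\mathcal S}=(Kv,K_{\mathcal S}v)$ is a first integral of (1).

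*Proof.* Put $y=K_{\mathcal S}v=-(\mathcal S\omega)\gamma$. Since $\dot\omega=\gamma\wedge\dot v$,
$$\dot y=K_{\mathcal S}\dot v-(\mathcal S\omega)v,\qquad -h\gamma=\dot p=K\dot v-(\mathcal I\omega)v .$$
We have $y\perp\gamma$, so $(\dot p,y)=0$. Because $K$ and $K_{\mathcal S}$ commute,
$$(p,K_{\mathcal S}\dot v)=(y,K\dot v)=(y,(\mathcal I\omega)v).$$
Therefore, by Lemma 1,
$$\dot F_{\mathcal S}=(y,(\mathcal I\omega)v)-(p,(\mathcal S\omega)v)=(\gamma,[\mathcal S\omega,\mathcal I\omega]v)=\langle[\mathcal S\omega,\mathcal I\omega],\omega\rangle=0.\qquad∎$$

### 2.3. Independence and tori

The map $(\gamma,v)\mapsto(\gamma,w)$ with $w=K^{1/2}v$ is an analytic diffeomorphism of $M$. Since $K^{1/2}$ commutes with $K_{\mathcal S}$, it transforms $F_{\mathcal S}$ into
$$G_{\mathcal S}=(K_{\mathcal S}w,w)=\langle\mathcal S(\gamma\wedge w),\gamma\wedge w\rangle .$$
Regard $(\gamma,w)$ as a point of $T^*S^d$ with its canonical Poisson structure. Then $\xi=\gamma\wedge w$ is the momentum map of $SO(n)$. So $\{G_{\mathcal S},G_{\mathcal S'}\}$ is a constant multiple of $\langle\xi,[\mathcal S\xi,\mathcal S'\xi]\rangle$, which is zero.

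Take $\gamma$ with all coordinates nonzero. The off-diagonal entries show that $\mathcal S\mapsto K_{\mathcal S}$ is injective on $\mathcal A$. Its image is a $d$-dimensional space of commuting symmetric operators on $\gamma^\perp$. It therefore consists of all operators that are diagonal in some orthonormal basis. If $w$ has nonzero coordinates in that basis, the fibre gradients $2K_{\mathcal S}w$ span $\gamma^\perp$. By analyticity, a basis of $\mathcal A$ gives $d$ functions that are independent almost everywhere.

The map $T^*S^d\to\mathbb R^d$ formed by these functions is proper, because $G_{\mathrm{Id}}=|w|^2$. By the Liouville–Arnold theorem, the components of its regular level sets are $d$-tori. Its critical values form a closed null set, by properness and Sard's theorem. The preimage of this set is null, because the map is a submersion almost everywhere.

Returning to $(\gamma,v)$ proves (b) and the first sentence of (a). The change of variables is used only to identify level sets; it need not conjugate any flows.

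### 2.4. The polynomial $P$

For a symmetric matrix $C$, let $C_\gamma$ be its compression to $\gamma^\perp$. If $C$ is invertible, then
$$\det C_\gamma=\det C\cdot(C^{-1}\gamma,\gamma),\qquad \operatorname{adj}C_\gamma=\det C\cdot K_{C^{-1}\wedge C^{-1}}. \tag{4}$$
The first identity is Cramer's rule. For the second, put $A=C^{-1}$. Then $K_{A\wedge A}x=(A\gamma,\gamma)Ax-(A\gamma,x)A\gamma$, so $C_\gamma K_{A\wedge A}=(A\gamma,\gamma)\,\mathrm{Id}$ on $\gamma^\perp$. This proves the identity where $C_\gamma$ is invertible, and hence everywhere.

Put $L=a_\gamma$ and apply (4) to $C=\lambda-a$. We get $\operatorname{adj}(\lambda-L)=K_{\mathcal S_\lambda}$, where $\mathcal S_\lambda$ has entries
$$s_{ij}=\frac{\chi(\lambda)}{(\lambda-a_i)(\lambda-a_j)} .$$
This operator lies in $\mathcal A$, with $\beta_i=\chi(\lambda)/(\lambda-a_i)$. Hence
$$P(\lambda)=F_{\mathcal S_\lambda}=(\operatorname{adj}(\lambda-L)v,p)=\chi(\lambda)\sum_{i<j}\frac{(\gamma_iw_j-\gamma_jw_i)^2}{(\lambda-a_i)(\lambda-a_j)} \tag{5}$$
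is conserved. It has degree $n-2$ and leading coefficient $h$. If the $a_i$ are distinct, the operators $\mathcal S_{a_1},\dots,\mathcal S_{a_n}$ span $\mathcal A$. This completes (a).

### 2.5. Equations in sphero-conical coordinates

By (4),
$$U(\lambda):=\det(\lambda-L)=\chi(\lambda)\sum_i\frac{\gamma_i^2}{\lambda-a_i}.$$
Let $u$ be a root of $U$ with $\chi(u)\ne0$, and put $y=(u-a)^{-1}\gamma$. Then $y\perp\gamma$, $Ly=uy$ and $U'(u)=-\chi(u)|y|^2\ne0$. Differentiating $\sum_i\gamma_i^2/(u-a_i)=0$ along $v$ gives $\dot u=2(y,v)/|y|^2$.

Since $\gamma\wedge y=-ay\wedge y$, we have $\mathcal I(\gamma\wedge y)=-by\wedge y$. Thus
$$Ky=\kappa y,\qquad \kappa=\sum_i\frac{b_i\gamma_i^2}{a_i-u}>0 .$$
Finally, $\operatorname{adj}(u-L)=U'(u)\,yy^T/|y|^2$. Substituting into (5) gives an identity valid for every tangent vector $v$:
$$\dot u^2=-\frac{4\chi(u)P(u)}{\kappa\,U'(u)^2}. \tag{6}$$
In the physical case, (3) says that $K=L+z$. So
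$$\kappa=u+z,\qquad z=\operatorname{tr}J-\operatorname{tr}L. \tag{7}$$

### 2.6. Proof of (c)

Let $\alpha_1<\alpha_2<\alpha_3$ be the eigenvalues of $J$, let $\Sigma$ be their sum, and put $\chi_0=\prod_i(\lambda-\alpha_i)$. Let $\gamma^1,\gamma^2,\gamma^3$ be the components of $\gamma$ in the eigenspaces, and assume they are initially nonzero. Then $U=(\chi/\chi_0)(\lambda-u_1)(\lambda-u_2)$ with $\alpha_1<u_1<\alpha_2<u_2<\alpha_3$, and
$$z=\Sigma-u_1-u_2,\qquad |\gamma^i|^2=\frac{(\alpha_i-u_1)(\alpha_i-u_2)}{\chi_0'(\alpha_i)} .$$
By (5), $R=-4\chi_0^2P/\chi$ is a quartic polynomial with conserved coefficients. Define a new time by
$$dt=(u_2-u_1)\sqrt{(\Sigma-u_1)(\Sigma-u_2)}\,d\tau .$$
Equations (6) and (7) separate:
$$(du_k/d\tau)^2=(\Sigma-u_k)R(u_k),\qquad k=1,2 .$$
This gives $u_1$, $u_2$, $t$ and the $|\gamma^i|$ by quadratures.

By (3), $p^i=(\alpha_i+z)\dot\gamma^i-\frac12\dot z\gamma^i$. Together with (1), this gives
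$$\gamma^i\wedge p^i=(\alpha_i+z)\,\gamma^i\wedge\dot\gamma^i,\qquad \tfrac{d}{dt}(\gamma^i\wedge p^i)=\tfrac12\dot z\,\gamma^i\wedge\dot\gamma^i .$$
So $\sqrt{\alpha_i+z}\;\gamma^i\wedge\dot\gamma^i$ is constant. Each $\gamma^i$ therefore moves in a fixed line or plane. In the latter case its polar angle is a constant multiple of $\int|\gamma^i|^{-2}(\alpha_i+z)^{-1/2}dt$. ∎

## 3. Proof of Theorem 2

System (1) depends only on $K$. So if $K=K_{A\wedge A}$, a multiplier exists by [1, 3].

Conversely, let $N=e^\phi$ be a multiplier on a connected open set $O$. The geodesic equation of $N^2K$, written in the time $t$, is
$$2N\,(\nabla_v(Np),x)=\big(\nabla_x(N^2K)\,v,v\big)\qquad\text{for all tangent }x .$$
Using $\nabla_vp=0$ and polarizing in $v$, we find that $B=N^2K$ satisfies $\nabla_xB=\nabla\phi\odot Bx$. Hence $C=B^{-1}$ satisfies
$$\nabla_xC=\ell\odot x,\qquad \ell=-C\nabla\phi . \tag{8}$$
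In particular $d\ln\det C=-2\,d\phi$. So $K=N^{-2}C^{-1}=k\operatorname{adj}C$ for a constant $k>0$.

Equation (8) defines a special conformal Killing tensor. It is classical that on the sphere such a tensor is the compression of a constant matrix. Here is a proof.

The curvature operator of the sphere is $x\wedge y$. The Ricci identity for $C$ reads
$$(\nabla_x\ell+Cx)\odot y=(\nabla_y\ell+Cy)\odot x .$$
For $y\perp x$, evaluating both sides on $(y,y)$ gives $(\nabla_x\ell+Cx,y)=0$. So every vector is an eigenvector of $\nabla\ell+C$, and $\nabla_x\ell=\sigma x-Cx$ for a function $\sigma$. Since $d\ge2$, the Ricci identity for $\ell$ then gives $d\sigma(x)=-2(\ell,x)$.

Extend $C$ by $C\gamma=0$. The Euclidean derivatives are
$$\partial_xC=\ell\odot x-\gamma\odot Cx,\qquad \partial_x\ell=\sigma x-Cx-(\ell,x)\gamma .$$
It follows that $\hat C=C-\ell\odot\gamma+\sigma\gamma\gamma^T$ has zero derivative. Thus $C=\hat C_\gamma$ with $\hat C$ constant.

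The identity $K=k\operatorname{adj}\hat C_\gamma$ extends from $O$ to $S^d$ by analyticity. Since $K$ is invertible and $d\ge2$, the operator $\hat C_\gamma$ is invertible for every $\gamma$. It is positive definite on $O$, hence everywhere, and so $\hat C>0$. By (4), $K=K_{A\wedge A}$ with $A=(k\det\hat C)^{1/2}\hat C^{-1}$.

Now let $\mathcal I$ be physical and $n\ge4$ (compare [4, Appendix B]). Work in an orthonormal eigenbasis of $A$. Comparing $K_{A\wedge A}$ with (3) at the basis vectors shows that $J$ is diagonal in this basis and that $J_i+J_j=A_iA_j$ for $i\ne j$. Hence
$$(A_i-A_j)(A_k-A_l)=0\qquad\text{for all distinct } i,j,k,l .$$
This forces at least $n-1$ of the $A_i$ to coincide. The same holds for the $J_i$, since $J_i-J_j=A_k(A_i-A_j)$.

Conversely, if $J_2=\dots=J_n$, take $A_2=\dots=A_n=\sqrt{2J_2}$ and $A_1=(J_1+J_2)/A_2$. ∎

## 4. An explicit family of tori

From now on $\mathcal I$ is physical, $a=J$ and $0<J_1<\dots<J_n$.

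Put $\varepsilon_1=J_2-J_1$. Take parameters $h>0$ and $\varepsilon=(\varepsilon_2,\dots,\varepsilon_d)$ with $0<\varepsilon_k<J_{k+1}-J_k$. For $\varphi\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $1\le k\le d$, set
$$c_k=J_{k+1}-\varepsilon_k,\qquad q_k(\lambda)=(\lambda-c_k)(\lambda-J_{k+1}),\qquad u_k=J_{k+1}-\varepsilon_k\sin^2\varphi_k .$$
The ranges $[c_k,J_{k+1}]$ of the $u_k$ are pairwise disjoint. Define a vector field $V$ on $\mathbb T^d$ by
$$V_k=\sqrt{\frac h{\kappa_k}}\ \prod_{j\ne k}\frac{\sqrt{q_j(u_k)}}{|u_k-u_j|},\qquad \kappa_k=\operatorname{tr}J-\sum_{j\ne k}u_j>0. \tag{9}$$

**Lemma 3.** The variables $(\varphi,h,\varepsilon)$ are analytic coordinates on an open invariant subset of $M$. In these coordinates $P=h\prod_{k\ge2}(\lambda-c_k)$, and system (1) is $\dot\varphi=V$, $\dot h=0$, $\dot\varepsilon=0$.

*Proof.* Define $\gamma=\Gamma(\varphi)$ by $\gamma_1=g_1\cos\varphi_1$ and $\gamma_{k+1}=g_{k+1}\sin\varphi_k$, where $g_i>0$ and
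$$g_1^2=-\frac{\varepsilon_1\prod_{j\ne1}(J_1-u_j)}{\chi'(J_1)},\qquad g_{k+1}^2=\frac{\varepsilon_k\prod_{j\ne k}(J_{k+1}-u_j)}{\chi'(J_{k+1})} .$$
The right-hand sides are positive by interlacing. We have $\chi'(J_i)\gamma_i^2=\prod_k(J_i-u_k)$ for all $i$. Lagrange interpolation gives $|\gamma|=1$ and $U=\prod_k(\lambda-u_k)$.

Put $\Phi(\varphi,h,\varepsilon)=(\Gamma,\,D_\varphi\Gamma\cdot V)\in TS^d$. At this point $\dot u_k^2=-4q_k(u_k)V_k^2$. Also $\prod_jq_j=\chi\prod_{j\ge2}(\lambda-c_j)$. Suppose all $\sin2\varphi_k\ne0$. Comparison with (6) and (7) shows that $P$ and $h\prod_{j\ge2}(\lambda-c_j)$ agree at the $d$ points $u_k$. So they are equal, and by continuity they are equal for all $\varphi$.

Near the image of $\Phi$, the quantities $h$ and $\varepsilon$ are analytic functions of $(\gamma,v)$, being determined by the leading coefficient and simple roots of $P$. The $u_k$ are analytic too, being simple eigenvalues of $L$. Hence so are the $g_i$ and the $V_k$. Since $X\varepsilon=0$, on the image of $\Phi$ we have
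$$\sin\varphi_k=\gamma_{k+1}/g_{k+1},\qquad \cos\varphi_k=V_k^{-1}\,X(\gamma_{k+1}/g_{k+1}).$$
So $\Phi$ has an analytic left inverse. As the dimensions agree, $\Phi$ is a diffeomorphism onto an open set. The same formulas give $X\varphi_k=V_k$. ∎

Denote these tori by $\mathcal T(h,\varepsilon)$. Each is compact and open in a level set of $P$, so it is a component of that level set. Changing $h$ only rescales $V$, so we take $h=1$.

The density
$$\mu=\prod_{j<l}(u_l-u_j)\prod_{j\ne l}q_j(u_l)^{-1/2}$$
is invariant, because $\mu V_k$ does not depend on $\varphi_k$. Define the mean rotation vector
$$\nu(J,\varepsilon)=\int V\mu\,d\varphi\Big/\int\mu\,d\varphi .$$
The formulas for $V$, $\mu$ and $\nu$ remain analytic when some of $\varepsilon_2,\dots,\varepsilon_d$ vanish.

## 5. Proof of Theorem 3

### 5.1. Quasi-periodic tori

Let $DC_\eta$ be the set of $\alpha\in\mathbb R^d$ with $|(k,\alpha)|\ge\eta|k|^{-d}$ for all $k\in\mathbb Z^d\setminus\{0\}$. Within a fixed bounded set, its complement has measure $O(\eta)$.

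We use the Arnold–Moser theorem in the following form, which follows from the main theorem of [11] and Cauchy's estimates.

> Given $\eta,\sigma>0$, there is $\delta>0$ with the following property. Let $\alpha\in DC_\eta$, and let $Y$ be a real-analytic vector field on $\mathbb T^d$, holomorphic with $|Y-\alpha|<\delta$ on $|\operatorname{Im}\varphi|<\sigma$. Then there are $\zeta\in\mathbb R^d$ and an analytic diffeomorphism $\Psi$ of $\mathbb T^d$, with $\Psi-\mathrm{id}$ periodic and $\|D\Psi-\mathrm{Id}\|\le\frac12$, such that $D\Psi\,(Y+\zeta)=\alpha$.

If $Y$ has mean $\alpha$ with respect to some $Y$-invariant probability measure, then $\zeta=0$; this observation goes back to Herman. Indeed, derivatives of periodic functions along $Y$ have mean zero, so $D\Psi\,Y$ has mean $\alpha$. Hence $(\int D\Psi)\zeta=0$, and the matrix $\int D\Psi$ is invertible.

At $\varepsilon=0$ the density $\mu$ is constant, and (9) becomes
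$$V_1=(J_1+J_2)^{-1/2},\qquad V_k=\frac{\sqrt{(J_{k+1}-J_1)(J_{k+1}-J_2)}}{(J_{k+1}-u_1)\sqrt{J_1+J_2+J_{k+1}-u_1}}\quad(k\ge2).$$
For $k\ge2$, the function $\nu_k(J,0)$ depends only on $J_1,J_2,J_{k+1}$. It is positive and tends to $0$ as $J_{k+1}\to\infty$. So the matrix $\partial\nu(J,0)/\partial(J_2,\dots,J_n)$ is triangular, and its diagonal entries are analytic and not identically zero. It is therefore invertible outside a closed null set.

Let $\mathcal B$ be a small closed ball of values of $J$ around a point outside this null set. For all small $\varepsilon$, the map $J\mapsto(J_1,\nu(J,\varepsilon))$ is injective on $\mathcal B$, with Jacobian bounded away from zero. Thus
$$\operatorname{meas}\{J\in\mathcal B:\ \nu(J,\varepsilon)\notin DC_\eta\}\le C_0\eta, \tag{10}$$
with $C_0$ independent of $\eta$ and of small $\varepsilon$.

At $\varepsilon=0$, solve $\nu_1\xi_k'(\varphi_1)=V_k-\nu_k$ with $\xi_k(0)=0$ for $k\ge2$. The $\xi_k$ are periodic and analytic, and the substitution $\varphi_k\mapsto\varphi_k-\xi_k(\varphi_1)$ makes $V$ constant. For small $\varepsilon$, the same substitution turns $V$ into $\nu(J,\varepsilon)+O(|\varepsilon|)$ on a fixed complex strip, uniformly in $J\in\mathcal B$. The mean of the new field with respect to the transported invariant measure is still $\nu(J,\varepsilon)$.

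So for every $\eta$ there is a cube $Q_\eta=(0,e_\eta)^{d-1}$ with the following property: if $J\in\mathcal B$, $\varepsilon\in Q_\eta$ and $\nu(J,\varepsilon)\in DC_\eta$, then $V$ is analytically conjugate to the constant field $\nu(J,\varepsilon)$.

Let $Z_\eta$ be the set of $J\in\mathcal B$ such that $\nu(J,\varepsilon)\notin DC_\eta$ for almost every $\varepsilon\in Q_\eta$. By (10) and Fubini's theorem, $\operatorname{meas}Z_\eta\le C_0\eta$. Hence almost every $J\in\mathcal B$ lies outside some $Z_{1/k}$. For such $J$, Lemma 3 gives a set of Diophantine tori of positive measure. Countably many balls $\mathcal B$ cover almost all $J$.

An analytic first integral is constant on each Diophantine torus. So its differential is linearly dependent on those of the coefficients of $P$ on a set of positive measure, and hence everywhere. This proves (a).

### 5.2. A torus that cannot be linearized

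By (3), the subbundle $TS^3$ given by $\gamma_i=v_i=0$ for $i\ge5$ is invariant. It carries the system with parameters $J_1,\dots,J_4$. So it suffices to treat $n=4$. We use Poincaré's method of averaging over resonant orbits.

Write $c=c_2\in(J_2,J_3)$, $x=J_4$ and $\Sigma=J_1+J_2+J_3$. At $\varepsilon_3=0$, with $z=\Sigma-u_1-u_2$, the field (9) is
$$V_1=\frac{\sqrt{q_2(u_1)}}{(u_2-u_1)\sqrt{\Sigma-u_2}},\qquad V_2=\frac{\sqrt{q_1(u_2)}}{(u_2-u_1)\sqrt{\Sigma-u_1}},\qquad V_3=\frac{\sqrt{q_1(x)q_2(x)}}{(x-u_1)(x-u_2)\sqrt{x+z}} .$$
The first two components define a flow on $\mathbb T^2$ that does not depend on $x$.

**Step 1: the rotation number of this flow varies with $c$.** Define $\theta_k(\varphi_k)$ on $\mathbb R$ by
$$d\theta_1=\frac{d\varphi_1}{\sqrt{q_2(u_1)(\Sigma-u_1)}},\qquad d\theta_2=\frac{d\varphi_2}{\sqrt{q_1(u_2)(\Sigma-u_2)}} .$$
Then $\theta_1-\theta_2$ is constant along lifted orbits. Also $\theta_k(\varphi_k+2\pi)=\theta_k(\varphi_k)+2\Theta_k$, where, with $Q(u)=q_1(u)q_2(u)(u-\Sigma)$,
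$$\Theta_1=\int_{J_1}^{J_2}\frac{du}{\sqrt{|Q|}},\qquad \Theta_2=\int_c^{J_3}\frac{du}{\sqrt{|Q|}} .$$
Put $\Theta_\infty=\int_\Sigma^\infty du/\sqrt Q$. Apply Cauchy's theorem to $du/\sqrt Q$ in the upper half-plane and take real parts. This gives $\Theta_1-\Theta_2+\Theta_\infty=0$.

Differentiation under the integral sign gives $\partial_c\Theta_1<0<\partial_c\Theta_\infty$. Since $\Theta_2/\Theta_1=1+\Theta_\infty/\Theta_1$,
$$\partial_c(\Theta_2/\Theta_1)>0. \tag{11}$$
Fix $c^*$ at which $\Theta_2/\Theta_1=r_1/r_2$ is a fraction in lowest terms. For $c=c^*$, every orbit on $\mathbb T^2$ is closed, with homology class $(r_1,r_2)$. Let $o_s$ be the orbit through $(s,0)$.

**Step 2: the increment of $\varphi_3$ depends on the orbit.** Along $o_s$ this increment is $\Delta(s)=\sqrt{q_1(x)q_2(x)}\;W(s,x)$, where
$$W(s,x)=\oint_{o_s}\frac{dt}{(x-u_1)(x-u_2)\sqrt{x+z}} .$$
The function $z$ attains its minimum $J_1$ on $\mathbb T^2$ only at the four points where $\sin\varphi_1=\sin\varphi_2=0$. The orbit $o_0$ contains one of them. Choose an orbit $o_{s_1}$ containing none of them. Then choose $z_0$ with $J_1<z_0<\min_{o_{s_1}}z$ that is not a critical value of $z|_{o_0}$.

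Both $W(0,\cdot)$ and $W(s_1,\cdot)$ continue holomorphically from $(J_3,\infty)$ to the upper half-plane. Let $x$ tend to $-z_0$ vertically from above. Dominated convergence applies, since $|z-z_0|^{-1/2}$ is integrable on both orbits. The limit of $W(s_1,x)$ is real, whereas
$$\lim\operatorname{Im}W(0,x)=-\int_{o_0\cap\{z<z_0\}}\frac{dt}{(z_0+u_1)(z_0+u_2)\sqrt{z_0-z}}<0 .$$
So $W(0,x)-W(s_1,x)$ is not identically zero on $(J_3,\infty)$.

By (11), $c^*$ continues analytically in $(J_1,J_2,J_3)$ to a connected neighbourhood of the given triple. On this neighbourhood, and for all $J_4>J_3$, the difference $W(0,J_4)-W(s_1,J_4)$ is an analytic function of $J$ that is not identically zero. Its zero set is null. Countably many such neighbourhoods cover all triples. Hence for almost every $J$ there is a resonant $c^*$ for which $\Delta(s)$ is not constant. Fix such a $J$ and $c^*$.

**Step 3: a closed orbit for $\varepsilon_3>0$.** Choose $s^*$ and integers $l\ge1$ and $r_3$ such that

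* $\Delta'(s^*)\ne0$ and $\Delta(s^*)=2\pi r_3/l$;
* $\mathbf r=(lr_1,lr_2,r_3)$ is not parallel to $\nu$ at $(c,\varepsilon_3)=(c^*,0)$.

This is possible because the second condition excludes at most one value of $r_3/l$.

For $(c,\varepsilon_3)$ near $(c^*,0)$, follow $V$ from $(s,0,0)$ until $\varphi_2=2\pi lr_2$. Let $\Delta_1$ and $\Delta_3$ be the increments of $\varphi_1$ and $\varphi_3$. They are analytic in $(c,s,\varepsilon_3)$.

At $(c,\varepsilon_3)=(c^*,0)$ we have $\Delta_1\equiv2\pi lr_1$ and $\Delta_3=l\Delta(s)$. For $\varepsilon_3=0$ and general $c$,
$$\theta_1(s+\Delta_1)-\theta_1(s+2\pi lr_1)=2l\,(r_2\Theta_2-r_1\Theta_1).$$
By (11), $\partial_c\Delta_1\ne0$ at $c^*$. So $\partial(\Delta_1,\Delta_3)/\partial(c,s)$ is triangular and invertible at $(c^*,s^*,0)$.

By the implicit function theorem, for each small $\varepsilon_3>0$ there is $c$ near $c^*$ such that $V$ has a periodic solution of homology class $\mathbf r$. By continuity, $\mathbf r$ is still not parallel to $\nu$. Since $\varepsilon_3>0$, Lemma 3 realizes this flow on an invariant torus $\mathcal T_*\subset M$.

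**Step 4: conclusion.** Suppose a homeomorphism carried the orbits on $\mathcal T_*$ to those of a linear flow. That linear flow has a closed orbit, so all its orbits are closed and homologous. Then all orbits of $V$ are closed, with classes parallel to $\mathbf r$. So every time average of $V$ is parallel to $\mathbf r$. By Birkhoff's ergodic theorem, so is $\nu$. This contradiction proves (b).

### 5.3. No analytic Hamiltonization

Take $J$ for which the conclusions of Sections 5.1 and 5.2 hold, and suppose that $\iota_{fX}\Omega=dH$. Let $F_1,\dots,F_d$ be the coefficients of $P$, and let $Y_i$ be their Hamiltonian vector fields with respect to $\Omega$.

**The Diophantine tori are Lagrangian.** This is Herman's isotropy argument. Let $\mathcal T$ be one of the tori found in Section 5.1. The first integral $H$ is constant on $\mathcal T$, so $\iota_X(\Omega|_{\mathcal T})=0$. The closed form $\Omega|_{\mathcal T}$ is therefore $X$-invariant. Since the orbits are dense, it has constant coefficients in linearizing coordinates.

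Now let $\varepsilon\to0$ in the map $\Phi$ of Lemma 3. This is a homotopy in $M$ from the inclusion of $\mathcal T$ to a map that depends only on $\varphi_1$, and so factors through a circle. Hence $\Omega|_{\mathcal T}$ is exact. An exact form with constant coefficients on a torus is zero.

**The $F_i$ commute.** The brackets $\{F_i,F_j\}_\Omega$ vanish on these Lagrangian tori, which fill a set of positive measure. They are analytic and $M$ is connected, so they vanish identically. Thus the $Y_i$ commute and preserve the compact level sets of $P$. They generate an action of $\mathbb R^d$ on $M$. This action commutes with the flow of $fX$, since $\{F_i,H\}_\Omega=0$.

**The torus $\mathcal T_*$ is a component of a level set of $P$ in $M$.** For $n=4$ this was noted after Lemma 3. For $n>4$, formula (2) gives $P(J_5)=\dots=P(J_n)=0$ on $TS^3$. Conversely, by (5),
$$P(J_n)=\chi'(J_n)\sum_{j<n}\frac{(\gamma_jw_n-\gamma_nw_j)^2}{J_n-J_j}.$$
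If this vanishes, then $w_n\gamma=\gamma_nw$. Since $\gamma$ and $w$ are orthogonal and nonzero, $\gamma_n=w_n=0$. Then $e_n$ is an eigenvector of $K$, so $v_n=0$. Repeating the argument for $J_{n-1},\dots,J_5$ shows that the whole level set containing $\mathcal T_*$ lies in $TS^3$. This reduces the claim to the case $n=4$.

**Conclusion.** The $\mathbb R^d$-action preserves $\mathcal T_*$. By Lemma 3 for $n=4$, the differentials $dF_i$ have rank at least $3$ at every point of $\mathcal T_*$. So every orbit of the action in $\mathcal T_*$ is open, and the action is transitive there. Thus $\mathcal T_*$ is the quotient of $\mathbb R^d$ by a closed subgroup, and the action is by translations.

The flow of $fX$ commutes with all these translations, so it is a linear flow on $\mathcal T_*$. It has the same orbits as $X$, which contradicts (b). ∎
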